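\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathscr W}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Fixation probabilities in Cannings models:\\ The case of an arbitrary paintbox}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Cannings model with population size $N$, selective advantage $s$, pair coalescence probability $c$ and an arbitrary paintbox. We show that the fixation probability $\pi$ of a single beneficial mutant is governed by the survival probability $\phi$ of a branching process that uses the paintboxes as a random environment. Without any assumption on the weights, $|\phi/\pi-1|\le 750\,c/s$, and the order $c/s$ is optimal. Moreover, $\pi$ is always within universal constant factors of $\max(\phi,1/N)$. If $s/c\to\sigma\in(0,\infty)$ and the neutral genealogy converges to a $\Xi$-coalescent, then $\phi/\pi$ converges to a constant that depends only on $\Xi$ and $\sigma$. This extends Kimura's formula to all exchangeable coalescents. As an application we obtain the exact asymptotics of $\pi$ for weights with tail index one, whose genealogy is the Bolthausen-Sznitman coalescent, from weak up to strong selection. The classical Galton-Watson approximation is wrong there by an explicit factor, and in general it can be wrong by an unbounded one.
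\end{abstract}

\section{Introduction}

Two classical rules give the probability that a beneficial mutant takes over a population. Haldane's rule \cite{Ha} replaces it by the survival probability of a Galton-Watson process, and is meant for selection that dominates genetic drift. Kimura's rule \cite{Ki} covers the case in which the two forces are comparable. It divides Haldane's value by $1-e^{-2\sigma}$, where $\sigma$ is the ratio of the selective advantage to the pair coalescence probability. It is natural to ask what remains of these rules for a general law of reproduction.

A framework for this question is the class of Cannings models with a \emph{paintbox representation} and directional selection, introduced by Boenkost, Gonz\'alez Casanova, Pokalyuk and Wakolbinger in \cite{B1}. They proved Haldane's formula for $s_N=N^{-b}$ with $1/2<b<1$ in \cite{B1} and with $0<b<1/2$ in \cite{B2}, under moment conditions that put the model in the domain of attraction of Kingman's coalescent. Outside this domain, Birkner, Boenkost, Dahmer and Pokalyuk \cite{BBDP} obtained the asymptotics $(\alpha s_N)^{1/(\alpha-1)}$ for a Moran-type model with Beta$(2-\alpha,\alpha)$ genealogy, $1<\alpha<2$, confirming a prediction of \cite{OH}. They also report a parallel result of Birkner, Dahmer and Eldon for Schweinsberg's model. For moderate selection in the boundary case $\alpha=1$ there is a heuristic formula, see \cite{Hal} and \cite[Section 1.6]{BBDP}.

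In this paper we treat all paintboxes at once. In this generality the Galton-Watson approximation is false, even within Kingman attraction (Remark \ref{rem}b). The reason is that all mutants of a generation see the same paintbox, which makes their offspring numbers dependent. We keep this dependence and discard all others. The result is a \emph{branching process in random environment}. Theorem \ref{T1} says that its survival probability approximates the fixation probability with a relative error of order $c/s$, uniformly over all population sizes, paintboxes and selection strengths. In this form Haldane's rule needs no hypothesis other than that selection dominates coalescence.

Theorem \ref{T2} is the counterpart for Kimura's rule. When $s/c$ stays bounded, the fixation probability can still be much larger than $1/N$. Nevertheless its ratio to the survival probability has a limit that is determined by the limiting coalescent and by $\lim s/c$. Together, the two theorems cover, up to passing to subsequences, every sequence of paintbox models with $c\to0$. In Theorem \ref{T3} we evaluate the survival probability for heavy-tailed weights, and in particular settle the case $\alpha=1$.

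We do not couple the population to the branching process. Instead we insert the survival function of the branching process into the frequency chain, and bound the accumulated defect by means of the Green function of that chain. Bounding fixation probabilities by exponential sub- and supermartingales goes back to Moran \cite{Mo}, see also \cite{CAMR}. Branching processes in a varying environment are a familiar approximation for populations of varying size, see e.g.\ \cite{UH}. For slightly supercritical branching processes in random environment, without reference to a finite population, see \cite{BK}.

\section{Cannings models and branching processes with selection}

\subsection{The paintbox model and its frequency chain}
Let $N\ge2$, $s\in(0,1)$ and $m:=1/(1-s)$. A \emph{paintbox} is an exchangeable random vector $\W=(W_1,\dots,W_N)$ of non-negative weights with sum one. Let $\W^{(g)}$, $g\ge0$, be independent copies of $\W$. In the model of \cite{B1} the individuals of generation $g+1$ choose their parents independently, given the weights. Individual $i$ is chosen with probability proportional to $W_i^{(g)}$ if it is beneficial, and to $(1-s)W_i^{(g)}$ if it is of wildtype. Types are inherited, and eventually one of them fixes. The neutral pair coalescence probability is
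\[ c:=\E\Big[\sum_{i=1}^N W_i^2\Big]. \]

Let $\pi$ be the fixation probability of a single beneficial mutant. Let $h(x)$ be the fixation probability when the initial individuals are beneficial independently with probability $x$. Then $h'(0)=N\pi$.

If the beneficial individuals have total weight $u$, each child is beneficial with probability
\[ \theta(u):=\frac{u}{1-s+su}\ge u. \]
Denote this probability for the children in generation $g\ge1$ by $x_g$, and put $x_0=x$. Then $(x_g)$ is a Markov chain on $[0,1]$ with transition operator
\[ Pf(x)=\E[f(\theta(S_x))],\qquad S_x:=\sum_i W_i\xi_i, \]
where the $\xi_i$ are i.i.d.\ Bernoulli$(x)$ and independent of $\W$. We have
\begin{equation}\label{var}
\E[S_x]=x,\qquad \Var S_x=c\,x(1-x).
\end{equation}
The chain is a submartingale that is absorbed in $\{0,1\}$, and $h(x)=\PP_x(x_g\to1)\ge x$.

\subsection{The Cannings ancestral selection process}
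This Markov chain on $\{1,\dots,N\}$, the CASP, moves from state $n$ as follows. Take a sum $H$ of $n$ independent copies of a variable $G$ with $\PP(G=j)=(1-s)s^{j-1}$, $j\ge1$. Throw $H$ balls into $N$ boxes with probabilities given by a fresh copy of $\W$, and count the occupied boxes. State $1$ can be reached from every state in one step, so the chain converges in law to a unique equilibrium $A$.

By the sampling duality \cite[Theorem 3.1]{B1}, the probability that a sample from generation $g$ is of wildtype equals the probability that a uniform sample from generation $0$ is of wildtype, where the size of the latter results from that of the former by $g$ steps of the CASP. Letting $g\to\infty$ gives
\begin{equation}\label{dual}
h(x)=1-\E[(1-x)^A],\qquad N\pi=\E[A].
\end{equation}

\subsection{A branching process in the paintbox environment}
Given $(\W^{(g)})_{g\ge0}$, let all individuals reproduce independently. An individual of generation $g$ draws a uniform label $I\in\{1,\dots,N\}$ and has a Poisson$(mNW_I^{(g)})$ number of children. This is a branching process in random environment in the sense of \cite{SW}. Let $\phi$ be its survival probability when started from one individual. Put
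\[ F_g(z):=\sum_{i=1}^N\big(1-e^{-mzW_i^{(g)}}\big), \]
and define $F$ in the same way from $\W$. These random functions are increasing and concave, and $F(z)/z\le m$ is decreasing. By the branching property, $N$ times the conditional survival probability given the environment is the decreasing limit
\[ Z:=\lim_{n\to\infty}F_0\circ\dots\circ F_{n-1}(N). \]
Throughout we take $Z$ independent of $\W$. Then
\begin{equation}\label{fix}
F(Z)\overset d=Z,\qquad N\phi=\E[Z].
\end{equation}
The survival probability from a Poisson$(Ny)$ number of ancestors is
\[ v(y):=1-\E[e^{-yZ}],\qquad y\ge0, \]
and $v'(0)=N\phi$. Let $T_y:=\sum_iW_i\hat\xi_i$, with i.i.d.\ Poisson$(y)$ variables $\hat\xi_i$ independent of $\W$ and $Z$.

\begin{lemma}\label{basic}
We have $\E[v(mT_y)]=v(y)$ and $\E[1/Z]\le c/s$.
\end{lemma}
\begin{proof}
The first claim follows from $\E[e^{-mZT_y}]=\E[e^{-yF(Z)}]$ and \eqref{fix}. For the second we use a linear fractional bound, a device going back to \cite{Ag}. From $1-e^{-t}\ge t/(1+t)$ and Jensen's inequality for the weights $W_i$ we get
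\begin{equation}\label{lf}
\frac1{F(z)}\le\frac{1-s}z+\sum_iW_i^2 .
\end{equation}
Iterate this and take expectations.
\end{proof}

For comparison, let $q$ be the survival probability of the Galton-Watson process with mixed Poisson$(mNW_1)$ offspring. Thus $Nq$ is the positive fixed point of $z\mapsto\E[F(z)]$, and $\phi\le q$ by \eqref{fix} and Jensen's inequality. For sequences of models we write $\pi_N,\phi_N,s_N$ and so on, omitting the index when convenient.

\section{Main results}

\subsection{Haldane's rule for an arbitrary paintbox}

\begin{theorem}[Branching approximation]\label{T1}
For every $N$, every paintbox and every $s\in(0,1)$ the following holds.
\begin{itemize}
\item[a)] We have
\[ |\pi-\phi|\le750\,\frac cs\,\pi , \]
and more generally $|h(x)-v(x)|\le750\,\frac cs\,h(x)$ for all $x\in[0,1]$.
\item[b)] We have $\frac14\max(\phi,1/N)\le\pi\le10\max(\phi,1/N)$. If $s<c$, then $1\le N\pi\le c/(c-s)$.
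\end{itemize}
In particular $\pi_N\sim\phi_N$ whenever $s_N/c_N\to\infty$, and $\pi_N\sim1/N$ whenever $s_N/c_N\to0$.
\end{theorem}

\subsection{Kimura's rule for an arbitrary coalescent}
Let $\nabla$ be the set of sequences $w_1\ge w_2\ge\dots\ge0$ with $|w|:=\sum w_i\le1$. It is compact in the product topology. Write $\|w\|^2:=\sum w_i^2$, let $\W^\downarrow\in\nabla$ be the ranked paintbox, and define the probability measure $\Xi_N(dw):=c_N^{-1}\|w\|^2\,\PP(\W^\downarrow\in dw)$. We assume
\begin{equation}\label{weak}
c_N\to0,\qquad \Xi_N\to\Xi\ \text{ weakly},\qquad s_N/c_N\to\sigma\in(0,\infty).
\end{equation}
The first two conditions say that the neutral genealogy, on the time scale $1/c_N$, converges to the $\Xi$-coalescent \cite{MS,Sch}. Kingman's coalescent corresponds to $\Xi=\delta_0$. Put
\[ \sigma_1:=\int\frac{|w|}{\|w\|^2}\,\Xi(dw)\ \le\ \sigma_2:=\int\frac{-\ln(1-|w|)}{\|w\|^2}\,\Xi(dw), \]
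where both integrands are $+\infty$ at $w=0$.

\begin{theorem}[Kimura's formula for $\Xi$-coalescents]\label{T2}
Under \eqref{weak},
\[ \pi_N\sim\frac{\phi_N}{K(\Xi,\sigma)}, \]
where $K(\Xi,\sigma)\in(0,\infty)$ depends only on $\Xi$ and $\sigma$. Furthermore:
\begin{itemize}
\item[a)] If $\sigma<\sigma_1$, then $N\pi_N$ has a finite limit that depends only on $\Xi$ and $\sigma$. If $\sigma\ge\sigma_1$, then $N\pi_N\to\infty$.
\item[b)] If $\sigma<\sigma_2$, then $K$ is given by \eqref{K} below. In particular $K(\delta_0,\sigma)=1-e^{-2\sigma}$.
\item[c)] If $\sigma\ge\sigma_2$, then $K(\Xi,\sigma)=1$.
\end{itemize}
\end{theorem}

The number $\sigma_2$ is known as the threshold for almost sure loss of the wildtype in the limiting jump-diffusion started from a macroscopic frequency, see \cite{DEP,Fo,Gr,GS}.

\subsection{Explicit formulas for Dirichlet-type weights}
Let $W_i=Y_i/(Y_1+\dots+Y_N)$, where the $Y_i$ are independent copies of a fixed random variable $Y>0$. We write $\gamma$ for Euler's constant.

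\begin{theorem}[Heavy-tailed weights]\label{T3}\quad
\begin{itemize}
\item[a)] Let $\E[Y]=1$ and $\E[e^{-\lambda Y}]-1+\lambda\sim C_Y\lambda^\alpha$ as $\lambda\to0$, with $1<\alpha\le2$ and $C_Y>0$. If $N^{1-\alpha}\ll s_N\ll1$, then $\pi_N\sim q_N\sim(s_N/C_Y)^{1/(\alpha-1)}$.
\item[b)] Let $\PP(Y>y)\sim1/y$ and $\E[Y\wedge y]-\ln y\to\kappa\in\mathbb R$ as $y\to\infty$. For every sequence $(s_N)$ with $\limsup s_N<1$,
\begin{equation}\label{BS}
\pi_N\sim\frac{1-s_N}N\,\big(e^{\kappa-\gamma}N\ln N\big)^{s_N}.
\end{equation}
If in addition $s_N\ln N\to\infty$, then $\pi_N\sim e^{-(1-\gamma)(1-s_N)}q_N$.
\end{itemize}
\end{theorem}

Part a) shows how formulas of the known type come out of Theorem \ref{T1}. For $\alpha<2$ it is the paintbox analogue of \cite[Theorem 1]{BBDP}. For $\alpha=2$ it is Haldane's formula $2s_N/\E[Y^2]$, including the exponent $b=1/2$ left out in \cite{B1,B2}. In part b) the Galton-Watson value has to be multiplied by $e^{\gamma-1}\approx0.655$ even when $c_N\ll s_N\ll1$.

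The three theorems are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}. We outline the arguments. By Lemma \ref{basic}, $v$ is harmonic for a chain that differs from $(x_g)$ in two respects: Poisson replaces Bernoulli, and $mu$ replaces $\theta(u)$. Thanks to the stationarity \eqref{fix}, for $x\le1/2$ both changes cost at most $4sx^2v'(x/2)$ per step, whatever the paintbox. These costs have to be integrated against the occupation measure of $(x_g)$. Weighted with $sx(1-x)$ and divided by $h$, this measure has mass at most one, and mass $O(p+c/s)$ on $[0,p]$. This gives Theorem \ref{T1}a. Under \eqref{weak} the same measure has a limit that is determined by its moments, which gives Theorem \ref{T2}. Theorem \ref{T3} follows from an analysis of the one-dimensional equation \eqref{fix}.

\begin{remark}\label{rem}
\begin{itemize}
\item[a)] (Optimality) For the star-shaped coalescent, $K=1+\gamma/\sigma+O(\sigma^{-2})$ as $\sigma\to\infty$. This is proved at the end of Section \ref{S5}. Hence the order $c/s$ in Theorem \ref{T1}a cannot be improved.

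\item[b)] (The random environment is needed) Let $s\to0$ and $1\ll M\ll Ns$. With probability $3s/4$ let the weights be uniform on $M$ randomly chosen individuals, and otherwise let them be uniform on all $N$. Then $c=o(s)$ and $\Xi_N\to\delta_0$. Uniform weights maximize $F$, so $Z$ is at most the positive fixed point of $N(1-e^{-mz/N})$, which is $O(Ns)$. By \eqref{fix},
\[ \E\sqrt Z\le(1-3s/4)\sqrt m\,\E\sqrt Z+s\sqrt M, \]
so $\E\sqrt Z=O(\sqrt M)$. Thus $\pi\sim\phi=O(\sqrt{Ms/N})=o(s)$. On the other hand, the fixed point equation for $q$ gives $1\ge(1-3s/4)(m-m^2q/2)$, so $q\ge(\frac12+o(1))s$. Hence $\pi/q\to0$.

\item[c)] (Scope) By compactness, every sequence of paintbox models with $c_N\to0$ has a subsequence along which $s_N/c_N\to0$, or $s_N/c_N\to\infty$, or \eqref{weak} holds. If $c_N$ stays bounded away from zero, we determine $\pi_N$ only up to the constants of Theorem \ref{T1}b. Cannings models without a paintbox representation are not treated here.
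\end{itemize}
\end{remark}

\section{The Green function of the frequency chain. Proof of Theorem \ref{T1}}\label{S4}

\begin{lemma}[Occupation bounds]\label{occ}
For all $x\in[0,1]$ and $p\ge2c/s$,
\begin{align}
s\sum_{g\ge0}\E_x[x_g(1-x_g)]&\le h(x),\label{G1}\\
s\sum_{g\ge0}\E_x\Big[x_g(1-x_g)\frac{p^2}{(x_g+p)^2}\Big]&\le2p\,h(x).\label{G2}
\end{align}
Moreover, $h(x)\ge1-c/s$ for $x\ge1/2$.
\end{lemma}
\begin{proof}
We have
\[ \theta(u)-u=\frac{su(1-u)}{1-s+su}\ge s\,\theta(u)(1-\theta(u)). \]
Hence $\E_x[x_{g+1}-x_g]\ge s\,\E_x[x_{g+1}(1-x_{g+1})]$. Summing over $g$ and adding $x\ge sx(1-x)$ gives \eqref{G1}. This also implies \eqref{G2} for $p>1$.

For $r>0$ let $f_r(x):=x/(x+r(1-x))$, which decreases in $r$. For $r\le1$, Jensen's inequality under the size-biased law of $S_x$, together with \eqref{var}, gives
\[ \E[f_r(S_x)]=\E\Big[\frac{S_x}{r+(1-r)S_x}\Big]\ge\frac x{r+(1-r)(x+c(1-x))}\ge f_{r+c}(x). \]
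Since $f_p\circ\theta=f_{(1-s)p}$, we obtain
\begin{equation}\label{fp}
Pf_p\ge f_{(1-s)p+c},\qquad 0<p\le1.
\end{equation}
If $2c/s\le p\le1$, then $(1-s)p+c\le p-sp/2$, and therefore
\[ Pf_p(x)-f_p(x)\ge\frac{sp}2\,\frac{x(1-x)}{(x+p)^2}. \]
Summing along the chain and using $\E_x[f_p(x_g)]\to h(x)$ yields \eqref{G2}.

The last claim is trivial if $c>s$. Otherwise \eqref{fp} shows that $Pf_{c/s}\ge f_{c/s}$. Hence $h\ge f_{c/s}$, and $f_{c/s}\ge1-c/s$ on $[1/2,1]$.
\end{proof}

The two defects mentioned in the outline are
\[ D(x):=\E[v(mS_x)]-v(x),\qquad d(x):=v\Big(\frac x{1-sx}\Big)-v(x). \]
Since $\theta(u)/(1-s\theta(u))=mu$, we have $Pv-v=D-Pd$.

\begin{lemma}[One-step defects]\label{defect}
For all $x\in[0,1]$,
\[ 0\le D(x)\le4sx^2v'(x/2),\qquad 0\le d(x)\le\frac{sx^2}{1-sx}\,v'(x). \]
\end{lemma}
\begin{proof}
The bounds on $d$ hold because $v$ is increasing and concave. Put $u_i:=1-e^{-mZW_i}$ and $Z':=\sum_iu_i=F(Z)$. By \eqref{fix},
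\[ D(x)=\E\Big[e^{-xZ'}-\prod_i(1-xu_i)\Big]. \]
From $e^{-t}(1-t^2)\le1-t\le e^{-t}$ on $[0,1]$ we get
\[ 0\le D(x)\le x^2\,\E\Big[e^{-xZ'}\sum_iu_i^2\Big]. \]
Since $\sum u_i^2\le Z'$, the right-hand side is at most $x^2v'(x)$. This settles the case $s\ge1/2$.

Let $s<1/2$, so that $m-1\le2s$. From $mZW_i=-\ln(1-u_i)\ge u_i+u_i^2/2$ it follows that $\sum u_i^2\le2B$, where $B:=\min(Z',mZ-Z')$. Furthermore
\[ e^{-xZ'/2}-e^{-xmZ/2}\ge e^{-xZ'/2}-e^{-x(Z'+B)/2}\ge\tfrac12xB\,e^{-xZ'}. \]
We take expectations and use once more that $Z'$ has the law of $Z$. This gives
\[ D(x)\le4x\big(v(mx/2)-v(x/2)\big)\le2(m-1)x^2v'(x/2).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}a]
Let $0<\eta<1$, $x\le1-\eta$ and $\tau:=\min\{g:x_g>1-\eta\}$. Optional stopping gives
\begin{equation}\label{stoph}
h(x)=\E_x[h(x_\tau);\tau<\infty]\ge(1-\eta)\,\PP_x(\tau<\infty).
\end{equation}
Put $y_g:=x_g/(1-sx_g)$. Then $v(y_g)=v(x_g)+d(x_g)$, and the conditional mean of $v(y_{g+1})$ given $x_0,\dots,x_g$ is $v(x_g)+D(x_g)$. We sum over $g<\tau\wedge n$ and let $n\to\infty$. The sums converge by Lemma \ref{defect} and \eqref{G1}, and $y_g\to0$ on $\{\tau=\infty\}$. Therefore
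\begin{equation}\label{stopv}
v(x)=\E_x[v(y_\tau);\tau<\infty]+\E_x\Big[\sum_{1\le g<\tau}d(x_g)\Big]-\E_x\Big[\sum_{0\le g<\tau}D(x_g)\Big].
\end{equation}

Now take $\eta=1/2$. By Lemma \ref{basic}, $1-v(1/2)=\E[e^{-Z/2}]\le\E[1/Z]\le c/s$. In view of Lemma \ref{occ}, both $h$ and $v$ thus take values in $[1-c/s,1]$ at arguments above $1/2$. This proves the claim for $x>1/2$. For $x\le1/2$ it shows, with \eqref{stoph}, that the first term in \eqref{stopv} differs from $h(x)$ by at most $2\frac csh(x)$.

For the two sums we use $te^{-t/2}\le15(1+t)^{-2}$, $t\ge0$. With the random number $p:=1/Z+2c/s$, Lemma \ref{defect} gives for $u\le1/2$
\[ \max(D(u),d(u))\le8su(1-u)\,\E[uZe^{-uZ/2}]\le120\,su(1-u)\,\E\Big[\frac{p^2}{(u+p)^2}\Big]. \]
Apply \eqref{G2} for each value of $p$. Each of the two expected sums in \eqref{stopv} then lies between $0$ and $240\,\E[p]\,h(x)\le720\frac csh(x)$. Hence $|h-v|\le722\frac csh$. Dividing by $x$ and letting $x\to0$ gives the assertion on $\pi$.
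\end{proof}

The upper bound in part b) uses the CASP.

\begin{lemma}[Upper bound by duality]\label{floor}
For every $\lambda>0$ we have $\PP(Z\ge\lambda)\,\pi\le(1+1/\lambda)\,\phi$. In particular $\pi\le(2+4c/s)\,\phi$.
\end{lemma}
\begin{proof}
Put $k:=1+1/\lambda$. For $a\ge\lambda$ we have $ka-1\ge a$. Comparing derivatives in $w$ therefore gives
\begin{equation}\label{elem}
1-(1-w)^{ka}\le k(1-e^{-aw}),\qquad w\in[0,1].
\end{equation}
Run the CASP from state $1$ in generation $n$ back to generation $0$, using $\W^{(g)}$ for the step from $g+1$ to $g$. Let $a_g$ be its conditional mean in generation $g$, given all the weights. By Jensen's inequality,
\[ a_g\le\sum_i\big(1-(1-W_i^{(g)})^{ma_{g+1}}\big). \]
Define $M_n:=\lambda$ and $M_g:=\max(\lambda,F_g(M_{g+1}))$. By \eqref{elem} and backward induction, $a_g\le kM_g$. Also
\[ M_0\le Z^*:=\sup_{j\ge0}F_0\circ\dots\circ F_{j-1}(\lambda). \]
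Letting $n\to\infty$ we get $\E[A]\le k\,\E[Z^*]$.

For each $j$ we have $Z=F_0\circ\dots\circ F_{j-1}(Z_j)$, where $Z_j$ is a copy of $Z$ that is independent of $F_0,\dots,F_{j-1}$. Decomposing according to the first $j$ with $F_0\circ\dots\circ F_{j-1}(\lambda)>t$ yields
\[ \PP(Z>t)\ge\PP(Z^*>t)\,\PP(Z\ge\lambda). \]
Integrate over $t$ and use \eqref{dual}. For the second claim take $\lambda=s/(2c)$, for which $\PP(Z\ge\lambda)\ge1/2$ by Lemma \ref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}b]
Clearly $N\pi=\E[A]\ge1$. Since $uv'(u)\le1/e$, we have $d(u)\le\frac4esu(1-u)$ for $u\le1/2$. Thus \eqref{stoph}, \eqref{stopv} and \eqref{G1} give $v\le(2+4/e)h$ on $[0,1/2]$, and hence $\phi\le4\pi$.

In a step of the CASP, each ball after the first falls into the box of the first with probability $c$. Therefore $\E[A]\le1+(1-c)(m\E[A]-1)$. For $s<c$ this implies $N\pi\le c/(c-s)$, which is at most $2$ if $c\ge2s$. If $c<2s$, then $\pi\le10\phi$ by Lemma \ref{floor}.
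\end{proof}

\section{The limiting occupation measure. Proof of Theorem \ref{T2}}\label{S5}

In this section we assume \eqref{weak}. For $w\in\nabla$ put
\[ S_x^w:=x+\sum_iw_i(\xi_i-x),\qquad T_y^w:=y+\sum_iw_i(\hat\xi_i-y), \]
and define
\begin{align*}
Lf(x)&:=\sigma x(1-x)f'(x)+\int\frac{\E[f(S_x^w)]-f(x)}{\|w\|^2}\,\Xi(dw),\\
\hat Lf(y)&:=\sigma yf'(y)+\int\frac{\E[f(T_y^w)]-f(y)}{\|w\|^2}\,\Xi(dw).
\end{align*}
From now on, integrands are extended to $w=0$ by continuity. The two above take the values $\frac12x(1-x)f''(x)$ and $\frac12yf''(y)$ there. On $(0,1)$ we write
\[ \Delta_Nf:=\frac{Pf-f}{s\,x(1-x)},\qquad\Delta f:=\frac{Lf}{\sigma\,x(1-x)}. \]

\begin{lemma}[Convergence of generators]\label{gen}\quad
\begin{itemize}
\item[a)] Let $f_N\to f$ in $C[0,1]$ and in $C^2[\eps,1]$ for every $\eps>0$. Then $\Delta f$ extends continuously to $(0,1]$, and $\Delta_Nf_N\to\Delta f$ uniformly on each $[\eps,1)$.
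\item[b)] Let $f\in C^2[0,1]$. Then $\Delta_Nf\to\Delta f$ uniformly on $(0,1)$, and $\Delta f$ extends continuously to $[0,1]$ with
\begin{align*}
\Delta f(0)&=f'(0)+\frac1\sigma\int\sum_i\big(f(w_i)-f(0)-w_if'(0)\big)\frac{\Xi(dw)}{\|w\|^2},\\
\Delta f(1)&=f'(1)+\frac1\sigma\int\sum_i\big(f(1-w_i)-f(1)+w_if'(1)\big)\frac{\Xi(dw)}{\|w\|^2}.
\end{align*}
\item[c)] If $v_N\to v_\infty$ uniformly on $[0,\infty)$ along a subsequence, then $\hat Lv_\infty=0$ on $(0,\infty)$.
\end{itemize}
\end{lemma}
\begin{proof}
For $0<x<1$ and $w\ne0$ consider the probability measure
\[ \nu_{x,w}(du):=\frac{(u-x)^2}{x(1-x)\|w\|^2}\,\PP(S_x^w\in du). \]
For $j\ge2$ the $j$-th cumulant of $S_x^w$ is $\sum_iw_i^j$ times a polynomial in $x$. This polynomial is divisible by $x(1-x)$ and equals $x+O(x^2)$. The function $\sum_iw_i^j$ is continuous on $\nabla$ and at most $w_1^{j-2}\|w\|^2$. So the moments of $\nu_{x,w}$, and with them $\nu_{x,w}$, extend continuously to $[0,1]\times\nabla$. The boundary values are $\nu_{x,0}=\delta_x$, $\nu_{0,w}=\|w\|^{-2}\sum w_i^2\delta_{w_i}$ and, by symmetry, $\nu_{1,w}=\|w\|^{-2}\sum w_i^2\delta_{1-w_i}$.

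With $R_f(x,u):=\big(f(u)-f(x)-f'(x)(u-x)\big)/(u-x)^2$ we have
\[ \frac{\E[f_N(S_x)]-f_N(x)}{c\,x(1-x)}=\iint R_{f_N}(x,u)\,\nu_{x,w}(du)\,\Xi_N(dw). \]
In a), $R_{f_N}$ converges uniformly on $[\eps,1]\times[0,1]$ to the continuous function $R_f$. Hence the right-hand side converges, uniformly in $x\in[\eps,1]$, to the same expression with $f$ and $\Xi$.

It remains to treat $f_N(\theta(S_x))-f_N(S_x)$, which tends to $0$ uniformly. For $\delta<\eps/2$ the event $\{|S_x-x|>\delta\}$ has probability at most $cx(1-x)/\delta^2$, so it contributes $o(sx(1-x))$. Off this event the difference equals $sS_x(1-S_x)(f'(x)+O(\delta)+o(1))$, and $\E[S_x(1-S_x)]=(1-c)x(1-x)$. Letting $\delta\to0$ proves a).

In b) the same argument applies on the whole interval. It also applies in c), for fixed $y$, to the identity $\E[v_N(mT_y)]=v_N(y)$. Indeed, the derivatives of the Laplace transforms $1-v_N$ converge locally uniformly on $(0,\infty)$, and $|v_N(mu)-v_N(u)|\le m-1$. The variables $T_y^w$ have cumulants $y\sum_iw_i^j$, $j\ge2$, and exponential moments that are bounded uniformly in $w$.
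\end{proof}

\begin{lemma}[Maximum principle]\label{max}
There is at most one $f\in C[0,1]\cap C^2(0,1)$ with $Lf=0$, $f(0)=0$ and $f(1)=1$. The same holds for $\hat L$, with $[0,\infty]$ in place of $[0,1]$.
\end{lemma}
\begin{proof}
For $\Xi=\delta_0$ both equations reduce to $f''+2\sigma f'=0$. Let $\Xi\ne\delta_0$. Suppose that the difference $u$ of two solutions has a positive maximum, and let $x$ be the largest maximizer. Then $u'(x)=0$ and $u''(x)\le0$. For $w\ne0$ the variable $S_x^w$ exceeds $x$ with positive probability, so $\E[u(S_x^w)]<u(x)$. Thus $Lu(x)<0$, a contradiction. The argument for $\hat L$ is identical.
\end{proof}

\begin{lemma}[The two thresholds]\label{thr}\quad
\begin{itemize}
\item[a)] If $\sigma<\sigma_2$, then $Z$ converges in law to a random variable $Z_\infty\in(0,\infty)$, and $v_N$ converges uniformly to the solution $v_\infty$ of $\hat Lf=0$ described in Lemma \ref{max}.
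\item[b)] If $\sigma\ge\sigma_2$, then $Z\to\infty$ in probability.
\item[c)] If $\sigma<\sigma_1$, then $N\pi_N\to h_\infty'(0)<\infty$, where $h_\infty$ is the solution of $Lf=0$ described in Lemma \ref{max}.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\rho_w(a):=1-a^{-1}\sum_i(e^{-aw_i}-1+aw_i)$, so that $F(a)/a=m\rho_{\W}(ma)$. For $w\ne0$, $\rho_w(a)$ decreases strictly to $1-|w|$ as $a\to\infty$. The function $(1-\rho_w(a))/\|w\|^2$ is continuous in $(w,a)$, with value $a/2$ at $w=0$. Let $g$ be continuous on $(0,1]$ and differentiable at $1$, with $g(1)=0$. Then
\begin{equation}\label{rho}
c^{-1}\E[g(\rho_{\W}(ma))]\to\int\frac{g(\rho_w(a))}{\|w\|^2}\,\Xi(dw).
\end{equation}
In particular
\[ c^{-1}\E\Big[\ln\frac{F(a)}a\Big]\to\chi(a):=\sigma+\int\frac{\ln\rho_w(a)}{\|w\|^2}\,\Xi(dw), \]
and $\chi$ decreases strictly to $\sigma-\sigma_2$.

a) Choose $a$ with $\chi(a)<0$. By \eqref{rho}, $c^{-1}(\E[(F(a)/a)^p]-1)$ has a limit of the form $p\chi(a)+O(p^2)$. So there are $p,\delta>0$ such that, for large $N$, $\E[F(z)^p]\le(1-\delta c)z^p$ for all $z\ge a$. For $z<a$ we use $F(z)\le mz$. Then \eqref{fix} gives
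\begin{equation}\label{lyap}
\delta c\,\E[Z^p]\le(m^p-1+\delta c)\,a^p=O(c).
\end{equation}
Together with Lemma \ref{basic}, this shows that $Z$ is tight in $(0,\infty)$. Along a convergent subsequence $v_N$ converges uniformly, and Lemmata \ref{gen}c and \ref{max} identify the limit.

b) Now $\chi>0$ and $\sigma_2<\infty$. Pass to a subsequence along which $Z$ converges in law to some $Z_\infty\in(0,\infty]$. Fix $b>0$ and $M>2\max(b,1)$, and put
\[ e_N(z):=c^{-1}\E[\ln(F(z)\wedge M)-\ln(z\wedge M)]. \]
By \eqref{fix}, $\E[e_N(Z)]=0$. We use \eqref{rho} and the monotonicity of $F(z)$ and of $F(z)/z$. Up to a uniform $o(1)$, the function $e_N$ is at least $\chi(b)$ on $(0,b]$, at least $0$ on $(b,M/2]$, and at least $-\sigma_2$ on $(M/2,M^2]$. On $(M^2,\infty)$ it is, in the same sense, at least $-\delta_M$, where
\[ \delta_M:=\int\frac{(-\ln(1-|w|)-\ln M)^+}{\|w\|^2}\,\Xi(dw). \]
Hence
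\[ \chi(b)\limsup_N\PP(Z\le b)\le\sigma_2\,\PP(M/2\le Z_\infty\le M^2)+\delta_M . \]
The right-hand side tends to $0$ as $M\to\infty$.

c) Let $\lambda(n):=n^{-1}\E[\sum_i(1-(1-W_i)^n)]$, which is non-increasing in $n$. As $N\to\infty$,
\[ \frac{1-\lambda(n)}c\to\int\frac{\sum_i((1-w_i)^n-1+nw_i)}{n\|w\|^2}\,\Xi(dw), \]
and this limit increases to $\sigma_1$ as $n\to\infty$. Choose $n_0$ and $p>1$ such that it exceeds $(2^p-1)\sigma$ at $n=n_0$. Let $A'$ be the state of the CASP after one step from $n$. Since $H\ge\max(n,A')$,
\[ \E[(A')^p]\le\E[H^p\lambda(H)]\le\lambda(n)\,n^p\,\E[G^p]=\lambda(n)\,n^p\big(1+(2^p-1)s+O(s^2)\big). \]
This is at most $(1-\delta c)n^p$ for some $\delta>0$ and all $n\ge n_0$, and it is at most $(1+O(c))n^p$ for all $n$. As in \eqref{lyap}, $\E[A^p]$ is bounded, so $A$ is uniformly integrable. By \eqref{dual} and Lemmata \ref{gen}a and \ref{max}, every limit $A_\infty$ in law satisfies $1-\E[(1-x)^{A_\infty}]=h_\infty(x)$. The claim follows.
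\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
1. \emph{The occupation measure.} Start the chain in $x_0=N^{-2}$. Since $A,Z\le N$, we have $h_N(x_0)\sim x_0N\pi_N$ and $v_N(x_0)\sim x_0N\phi_N$. By \eqref{G1},
\[ \mu_N(dx):=\frac s{h_N(x_0)}\sum_{g\ge0}x(1-x)\,\PP_{x_0}(x_g\in dx) \]
has mass at most one. Let $f$ be continuous with $f(0)=0$ and $\Delta_Nf$ bounded. Summing $Pf-f$ along the chain gives
\begin{equation}\label{muN}
\int\Delta_Nf\,d\mu_N=f(1)-\frac{f(x_0)}{h_N(x_0)}.
\end{equation}
Let $(\mu,\beta)$ be a limit point of $(\mu_N,1/(N\pi_N))$, where $\mu$ is a measure on $[0,1]$. By Lemma \ref{gen}b,
\begin{equation}\label{mu}
\int\Delta f\,d\mu=f(1)-\beta f'(0)\qquad\text{for all }f\in C^2[0,1]\text{ with }f(0)=0.
\end{equation}
For $f(x)=x^n$, $\Delta f$ is a polynomial with leading term $nx^{n-1}$. Hence \eqref{mu} determines all moments of $\mu$ in terms of $\Xi$, $\sigma$ and $\beta$.

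2. \emph{The value of $\beta$.} If $\sigma<\sigma_1$, then $\beta=1/h_\infty'(0)$ by Lemma \ref{thr}c. Let $\sigma\ge\sigma_1$, and put $g_a(x):=(1-e^{-ax})/a$. This function is $1$-Lipschitz, so
\[ |\E[g_a(S_x^w)]-g_a(x)|\le2|w|\,x(1-x) \]
and $|\Delta g_a|\le3$. Let $a\to\infty$. Dominated convergence and Lemma \ref{gen}b show that $\Delta g_a\to0$ on $(0,1]$ and $\Delta g_a(0)\to1-\sigma_1/\sigma$. Thus \eqref{mu} yields
\[ (1-\sigma_1/\sigma)\,\mu(\{0\})=-\beta . \]
Consequently $\beta=0$, and $\mu(\{0\})=0$ if $\sigma>\sigma_1$. This proves a). It also shows that, for every $\sigma$, the measures $\mu_N$ converge to a limit $\mu$ that depends only on $\Xi$ and $\sigma$.

3. \emph{The case $\sigma<\sigma_2$.} By Lemmata \ref{thr}a and \ref{gen}a, $\Delta_Nv_N\to\Delta v_\infty$ uniformly on each $[\eps,1)$. Near $0$ we use $Pv_N-v_N=D-Pd$. Lemma \ref{defect} and concavity give $D(x)\le8sx\,v_N(x/2)$. Concavity also gives $d(\theta(u))\le smu\,v_N(mu)$. By Jensen's inequality under the size-biased law of $S_x$, it follows that $Pd(x)\le smx\,v_N(m(x+c))$. So, for large $N$,
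\[ |\Delta_Nv_N(x)|\le16\,v_N(2(x+c)),\qquad x\le1/2 . \]
Since $v_\infty(0+)=0$, the function $\Delta v_\infty$ extends continuously to $[0,1]$, and the convergence is uniform on $(0,1)$. Now \eqref{muN} with $f=v_N$ gives
\begin{equation}\label{K}
\frac{\phi_N}{\pi_N}\to K(\Xi,\sigma):=v_\infty(1)-\int\Delta v_\infty\,d\mu .
\end{equation}
The limit is positive by Lemma \ref{floor}. For $\Xi=\delta_0$ we have $v_\infty(y)=1-e^{-2\sigma y}$ and $Lv_\infty=0$. This proves b).

4. \emph{The case $\sigma\ge\sigma_2$.} Lemmata \ref{thr}b and \ref{floor} give $\liminf\phi_N/\pi_N\ge1$. Conversely, \eqref{stoph}, \eqref{stopv} and Lemma \ref{defect} imply for every $\eta\in(0,1/2)$ that
\[ \frac{v_N(x_0)}{h_N(x_0)}\le\frac1{1-\eta}+\frac1{\eta^2}\int xv_N'(x)\,\mu_N(dx). \]
The integrand $\E[xZe^{-xZ}]$ is bounded by $1$, and by Lemma \ref{thr}b it tends to $0$ uniformly on each $[\eps,1]$. Since $\sigma_2$ is finite, we have $\sigma\ge\sigma_2>\sigma_1$, so $\mu(\{0\})=0$ by Step 2. Therefore the integral tends to $0$. Letting $\eta\to0$ proves c).
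\end{proof}

\begin{proof}[Proof of Remark \ref{rem}a]
Let one individual receive all the weight with probability $N^{-1/2}$, and let the weights be uniform otherwise. Then $\Xi=\delta_{(1,0,\dots)}$, $\sigma_1=1$ and $\sigma_2=\infty$. Let $\sigma>1$, $p:=1/\sigma$ and $\omega(x):=((1-x)/x)^p$. For $f(0)=0$ we have $Lf=\sigma x(1-x)f'+xf(1)-f$, and hence
\[ \omega\,\Delta f=f(1)\,\omega+\big((f-xf(1))\,\omega\big)'. \]
Thus $\mu(dx)=\omega(x)\,dx/(\Gamma(1-p)\Gamma(1+p))$ solves \eqref{mu} with $\beta=0$, and \eqref{K} becomes
\[ K=\frac{\lim_{y\to0}y^{-p}v_\infty(y)}{\Gamma(1-p)\Gamma(1+p)}. \]
With $\zeta:=1-e^{-Z_\infty}$, the equation $\hat Lv_\infty=0$ reads $(y^{-p}v_\infty)'=-py^{-p-1}\E[1-e^{-y\zeta}]$. Integrating over $(0,\infty)$ gives $K=\E[\zeta^p]/\Gamma(1+p)$. Finally, by Lemma \ref{basic},
\[ 1\ge\E[\zeta^p]\ge1+p\,\E[\ln\zeta]\ge1-p\,\E[1/Z_\infty]\ge1-p^2 , \]
while $1/\Gamma(1+p)=1+\gamma p+O(p^2)$.
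\end{proof}

\section{The survival probability for Dirichlet-type weights. Proof of Theorem \ref{T3}}\label{S6}

Put $\Sigma:=Y_1+\dots+Y_N$ and
\[ \hat\ell(t):=\frac tN\sum_{i=1}^N\big(1-e^{-Y_i/t}\big),\qquad \ell(t):=\E[\hat\ell(t)]=\int_0^\infty e^{-y/t}\,\PP(Y>y)\,dy . \]
The function $\hat\ell$ increases to $\Sigma/N$, the function $\hat\ell(t)/t$ decreases, and
\begin{equation}\label{Fl}
\frac{F(z)}{mz}=\frac N\Sigma\,\hat\ell\Big(\frac\Sigma{mz}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}a]
Let $\Psi(x):=e^{-x}-1+x$, so that $\Psi(x)\ge\frac13\min(x,x^2)$. The hypothesis says that $\E[\Psi(\lambda Y)]\sim C_Y\lambda^\alpha$, or equivalently $1-\ell(t)\sim C_Yt^{1-\alpha}$. It follows that
\[ c\le\PP(\Sigma<N/2)+N\,\E[(2Y/N)^2\wedge1]=O(N^{1-\alpha})=o(s), \]
so $\pi\sim\phi$ by Theorem \ref{T1}. Write $z_*:=N(s/C_Y)^{1/(\alpha-1)}$, and note that $1\ll z_*\ll N$. As $\phi\le q$, it suffices to bound $q$ from above and $\phi$ from below. Fix $\eta\in(0,1/2)$.

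\emph{Upper bound.} Let $z:=(1+\eta)z_*$ and $\delta>0$. If $Y_1\le\delta N$ and $\Sigma-Y_1\le(1+\delta)N$, then $W_1\ge Y_1/((1+2\delta)N)$. The second of these events is independent of $Y_1$ and has probability tending to one. For $\lambda$ of order $z/N$,
\[ \E[\Psi(\lambda Y);Y>\delta N]\le\lambda\,\E[Y;Y>\delta N]=O(\lambda N^{1-\alpha})=o(\lambda^\alpha). \]
Since $\delta$ is arbitrary, we get
\[ mz-\E[F(z)]=N\,\E[\Psi(mzW_1)]\ge(1+o(1))(1+\eta)^{\alpha-1}sz . \]
Hence $\E[F(z)]<z$, and so $Nq<z$, for large $N$. In particular $\phi=O(s)$.

\emph{Lower bound.} Choose $t_0$ such that $\ell(t_0)>1-\eta$ and $1-\ell(t)\le(1+\eta)C_Yt^{1-\alpha}$ for $t\ge t_0$. By Hoeffding's inequality, $\hat\ell(t_0)\ge1-\eta$ with probability at least $1-e^{-\delta'N}$, for some $\delta'>0$. Let $z\le z_0:=(1-\eta)N/(mt_0)$ and $t:=(1-\eta)N/(mz)$. On the event just mentioned, \eqref{Fl} gives
\[ \frac{mz}{F(z)}\le\frac{\Sigma/N}{\hat\ell(t)}\le1+\frac{\Sigma/N-\hat\ell(t)}{1-\eta}. \]
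Off this event we use \eqref{lf}. Therefore
\[ \E\Big[\frac1{F(z)}\Big]-\frac1{mz}\le(1+O(\eta))\,C_YN^{1-\alpha}z^{\alpha-2}+e^{-\delta'N},\qquad z\le z_0 . \]
For $z>z_0$ the left-hand side is at most $\E[1/F(z_0)]=O(1/N)$, and $\PP(Z>z_0)=O(\phi)$. Put $\vartheta:=\E[1/Z]\ge1/(N\phi)$. Integrating against the law of $Z$ and applying Jensen's inequality yields
\[ s\vartheta\le(1+O(\eta))\,C_YN^{1-\alpha}\vartheta^{2-\alpha}+O(\phi/N)+e^{-\delta'N}. \]
The last two terms are $o(s\vartheta)$, because $\phi/N\le\phi^2\vartheta$ and $s\vartheta\ge N^{-2}$. Hence $N\phi\ge1/\vartheta\ge(1-O(\eta))z_*$ for large $N$.
\end{proof}

From now on we assume the hypotheses of part b). Put $\eps:=1/\ln N$. By \cite[Theorem 1(iv)]{HM}, $c_N\sim\eps$ and the genealogy converges to the Bolthausen-Sznitman coalescent, that is, $\Xi$ is the law of $(w_1,0,\dots)$ with $w_1$ uniform on $[0,1]$. Passing to subsequences, we may assume that $m\to m_\infty<\infty$ and $s\ln N\to\sigma\in[0,\infty]$.

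If $\sigma<\infty$, then \eqref{BS} asserts that $N\pi_N\to e^\sigma$. For $\sigma=0$ this is contained in Theorem \ref{T1}b. For $\sigma>0$ it follows from Lemma \ref{thr}c. Indeed $\sigma_1=\infty$, and an elementary integration shows that $h_\infty(x)=x/(x+(1-x)e^{-\sigma})$ solves $Lf=0$. This solution is known, see \cite{BP}.

Let now $\sigma=\infty$, so that $\pi_N\sim\phi_N$. The hypotheses give
\[ 0\le t\ell'(t)\le C\ \text{ for all }t>0,\qquad\ell(t)=\int_0^\infty e^{-u}\,\E[Y\wedge tu]\,du=\ln t+\kappa-\gamma+o(1)\ \text{ as }t\to\infty. \]
Here and below $C$ denotes constants that do not depend on $N$. Define $b$, $t$ and $a$ by
\[ b=N\ell(b),\qquad m\ell(t)=\ell(b),\qquad a:=\frac b{mt}. \]
Then $b\sim N\ln N$, $t\to\infty$ and $\ln(b/t)=s\ell(b)+o(1)$. So $a/N$ is asymptotic to the right-hand side of \eqref{BS}, and $a\to\infty$. We have to show that $\E[Z]\sim a$.

With $V:=\Sigma/b$ and $\Lambda(y):=\hat\ell(ty)/\ell(t)$, formula \eqref{Fl} becomes
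\[ r(u):=\frac{F(au)}{au}=\frac{\Lambda(V/u)}V\le m . \]
The properties of $\ell$ and the bound $\E[(Y\wedge y)^2]\le Cy$ give, for all $y>0$,
\begin{equation}\label{L1}
|\E[\Lambda(y)]-1|\le C\eps|\ln y|,\qquad\Var\Lambda(y)\le C\eps y/a .
\end{equation}
For fixed $y$ they give
\begin{equation}\label{L2}
\E[\Lambda(y)]=1+\eps(m\ln y+o(1)),\qquad\E[(\Lambda(y)-1)^2]=o(\eps).
\end{equation}

\begin{lemma}[Moments of one step]\label{mom}
Let $\psi:=\Gamma'/\Gamma$ and $J_p(u):=\eps^{-1}(\E[r(u)^p]-1)$. For fixed $p>0$,
\begin{equation}\label{J}
J_p(u)\to p\big(\psi(p+1)-m_\infty\ln u\big),
\end{equation}
locally uniformly in $u\in(0,\infty)$. Moreover, for large $N$ and all $u>0$,
\begin{equation}\label{Jb}
|J_p(u)|\le C_p(1+|\ln u|),\qquad\E\Big[\Big(1-\frac{r(u)}{r(1)}\Big)^+\Big]\le C\eps(1+|\ln u|),\qquad\E[\ln r(1)]\ge-C\eps .
\end{equation}
\end{lemma}
\begin{proof}
1. \emph{The total weight.} We have $\E[e^{-\lambda V}]=(1-x/N)^N$ with $x:=\lambda\ell(b/\lambda)/\ell(b)$. Here $|x-\lambda|\le C\eps\lambda|\ln\lambda|$, and $x=\lambda-\eps\lambda(\ln\lambda+o(1))$ for fixed $\lambda$. Also $x\ge3\lambda/4$ for $\lambda\le\ln N$ and large $N$. Since $0\le e^{-x}-(1-x/N)^N\le x^2e^{-x}/N$, it follows that
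\begin{equation}\label{lap}
\eps^{-1}\big(\E[e^{-\lambda V}]-e^{-\lambda}\big)\to e^{-\lambda}\lambda\ln\lambda ,
\end{equation}
and that for $\lambda\le\ln N$ the left-hand side is at most $C\lambda(1+|\ln\lambda|)e^{-\lambda/2}$ in absolute value. Markov's inequality with $\lambda=\ln N$ gives $\PP(V<1/2)\le N^{-1/4}$. Integrating \eqref{lap} against $\lambda^{p-1}/\Gamma(p)$ over $(0,\ln N)$, we therefore obtain
\begin{equation}\label{V1}
\E[V^{-p};V\ge1/2]=1+\eps\big(p\,\psi(p+1)+o(1)\big).
\end{equation}
Expanding the square gives $\E[(e^{-\lambda V}-e^{-\lambda})^2]\le C\eps\sqrt\lambda$ for $\lambda\le1$. The choices $\lambda=1$ and $\lambda=1/R$ yield
\begin{equation}\label{V2}
\E[(V-1)^2\wedge1]\le C\eps,\qquad\PP(V>R)\le C\eps R^{-1/2}\quad(R\ge2).
\end{equation}

2. \emph{Proof of \eqref{J}.} Fix $u>0$, $\eta\in(0,1/2)$ and $R>2$. By \eqref{L2} and the monotonicity of $\Lambda$, there are $\delta_N\to0$ such that
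\[ \mathcal F:=\{|\Lambda(y)-1|\le\delta_N\text{ for all }y\in[1/(2u),R/u]\} \]
has probability $1-o(\eps)$. We may restrict to $\{V\ge1/2\}$, where the difference
\[ r(u)^p-V^{-p}=V^{-p}\big(\Lambda(V/u)^p-1\big) \]
is bounded. By \eqref{V2}, the event $\{V>R\}$ contributes $O(\eps R^{-1/2})$ to its mean. The events $\mathcal F^c$ and $\mathcal F\cap\{V\le R,\,|V-1|>\eta\}$ contribute $o(\eps)$. On $\mathcal H:=\mathcal F\cap\{|V-1|\le\eta\}$, with $\Theta:=\Lambda(1/u)-1$, the difference equals
\[ p\,\Theta+O\Big(\Theta^2+|\Theta||V-1|+\Lambda\big(\tfrac{1+\eta}u\big)-\Lambda\big(\tfrac{1-\eta}u\big)\Big). \]
By \eqref{L2}, \eqref{V2} and the Cauchy-Schwarz inequality, the error term contributes $o(\eps)+O(\eta\eps)$, and $\E[|\Theta|;\mathcal H^c]=o(\eps)$. Finally $\E[\Theta]=-\eps(m\ln u+o(1))$. Let $\eta\to0$ and $R\to\infty$, and add \eqref{V1}. This proves \eqref{J}. The convergence is locally uniform because $J_p$ is monotone.

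3. \emph{Proof of \eqref{Jb}.} Outside an event of probability $O(\eps)$, the three variables $V$, $\Lambda(1/2)$ and $\Lambda(2)$ lie in $[1/2,2]$. In that case $r(1)\ge1/4$ and, with $\bar u:=\max(u,1/u)$,
\[ |r(u)-r(1)|\le2\big(\Lambda(2\bar u)-\Lambda(1/(2\bar u))\big). \]
By \eqref{L1}, the right-hand side has mean at most $C\eps(1+|\ln u|)$. Since $r\le m$ and $J_p(1)$ is bounded, the first two bounds follow.

For the third we use
\[ \ln r\ge(r-1)-2(r-1)^2+\mathbf 1_{\{r<1/4\}}\ln r . \]
At $r=r(1)$ the first two terms have mean $O(\eps)$ by \eqref{J}. Furthermore $r(1)\ge\Lambda(1)/\max(V,1)$, and $r(1)\ge1/(2a)$ by \eqref{lf}. So \eqref{L1} and \eqref{V2} give
\[ \E[-\ln r(1);r(1)<1/4]\le\E[\ln(2V);V>2]+\ln(2a)\,\PP(\Lambda(1)<1/2)\le C\eps .\qedhere \]
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{T3}b]
Put $U:=Z/a$. By \eqref{fix}, $Ur(U)$ has the same law as $U$, so
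\begin{equation}\label{stat}
\E[U^pJ_p(U)]=0,\qquad p>0 .
\end{equation}
By Lemma \ref{mom} there is an $M$ such that, for large $N$, $J_2(u)\le-1$ for $u\ge M$ and $u^2J_2(u)\le C$ for $u<M$. Hence $\E[U^2]\le C$.

Let $U_\infty$ be a limit in law along a subsequence. For $0<p<2$, the bound \eqref{Jb} allows us to pass to the limit in \eqref{stat}. This gives
\[ m_\infty\frac d{dp}\E[U_\infty^p]=\psi(p+1)\,\E[U_\infty^p], \]
and therefore
\begin{equation}\label{mellin}
\E[U_\infty^p]=\PP(U_\infty>0)\,\Gamma(1+p)^{1/m_\infty}.
\end{equation}

It remains to exclude an atom at $0$. The function $I(u):=\eps^{-1}\E[\ln r(u)]$ is decreasing, and it satisfies $\E[I(U)]=0$ and $I(1)\ge-C$. For $u\ge1$ we have $1\le r(1)/r(u)\le u$. Since $\ln x\le(1+\ln x)(1-1/x)$ for $x\ge1$, the second bound in \eqref{Jb} gives
\[ I(u)\ge-C(1+\ln u)^2,\qquad u\ge1 . \]
For fixed $u<1$, the bound $r\le m$ and \eqref{J} give
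\[ I(u)\ge I(1)+\frac{J_1(u)-J_1(1)}m\ge-C+\ln(1/u)+o(1). \]
Inserting these bounds into $\E[I(U)]=0$ and using $\E[U^2]\le C$, we find $\limsup_N\PP(U\le u)\le C/\ln(1/u)$. Thus $U_\infty>0$ almost surely.

Now \eqref{mellin} with $p=1$ and uniform integrability give $\E[U]\to1$. This proves \eqref{BS}. Finally, $Nq/a$ is the zero of $J_1$. By \eqref{J} it converges to $e^{\psi(2)/m_\infty}$, and $\psi(2)=1-\gamma$. This gives the comparison with $q_N$.
\end{proof}

\end{document}
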